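# Exact scaling and universality classes in directed dynamical small-world networks with random responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spreading on a directed dynamical small-world network is solved for large size $N$, at every rewiring probability $0<p<1$ and for every distribution of response times. For small $p$, the average spreading length and time always obey $\langle L\rangle_s\langle T\rangle_s\asymp p^{-1}\ln^2N$. A necessary and sufficient condition is found for the spreading curves $S(t)$ to collapse as $p\to0$. The possible limits form a family of universality classes labelled by $\theta\in[0,1]$. They have exponents $\alpha_T=\beta=1/(1+\theta)$ and $\alpha_L=\theta/(1+\theta)$, and their scaling functions solve a nonlinear fractional equation. The known gossip curve is the end point $\theta=1$, and all other classes saturate algebraically. The exponents previously fitted to simulations are shown not to be asymptotic, and comparable values follow from a crossover function of $pq$, where $q$ is the scale of the response times.

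---

Messages, products and diseases travel on networks that combine many local contacts with a few distant ones [1]. The small-world network (SWN) [2], a lattice with a fraction $p$ of its bonds rewired, is the simplest model of this kind. Spreading on a static SWN is well understood [3,4].

Real contacts change in time, and real agents react after a delay. Zhu, Xiong, Tian, Li and Jiang [5] included both effects in the directed dynamical small-world network (DDSWN). From simulations they proposed that the spreading length and time scale as $p^{-\alpha_L}\ln N$ and $p^{-\alpha_T}\ln N$, and that the fraction $S(t)$ of converted sites is a function of $p^{\beta}q^{-\gamma}t$. For $(\alpha_L,\alpha_T,\beta,\gamma)$ they reported $(0.14,0.29,0.20,0.750)$ with uniform response times and $(0.160,0.245,0.186,0.880)$ with Poisson ones. They concluded that the scaling form is general but its exponents depend on the distribution.

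Related processes have since been treated analytically. Saramäki and Kaski [6] used rate equations for epidemics with changing shortcuts. Chatterjee and Durrett [7] proved that a continuum version of Aldous' gossip process [8] follows a deterministic curve with a random delay. Barbour and Reinert [9] extended this to every dimension, and Barbour and Röllin [10] obtained the fluctuations. Ref. [9] is the closest to the present work: on a circle it gives a square-root growth rate and a single universal curve. These theorems assume that the local front is deterministic and has constant speed. Komjáthy and Vadon [11] allowed random transmission times, but only exponential ones on a static network.

Constant speed cannot be taken for granted when responses are random. If a product passes between neighbours along a street, one hesitant household is easily bypassed. A row of hesitant households stops the front until one of them buys. Broadly distributed delays are known to change the critical behavior of directed percolation [12], and one may ask which scaling laws they allow in a small world.

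In this Letter we answer that question for an arbitrary response distribution. We derive the asymptotic exponents of the DDSWN, decide exactly when its spreading curves collapse, and find all the functions onto which they can collapse. As in Refs. [9,11,13], the curve is represented through a branching process. The new elements are the treatment of the frozen response times, the relation between length and time, and the classification.

We use the following precise form of the rules of Ref. [5]. (1) Each site $x$ of a ring of $N$ sites owns the $z$ bonds $(x,x+k)$, $1\le k\le z$. The seed is spin-up at time $0$, and all other sites are spin-down. (2) The sites carry independent, identically distributed response times $\tau_x\in\{0,1,2,\dots\}$, fixed in time. Real values are rounded up, and no moment is assumed finite. (3) At each step $t=1,2,\dots$ every bond is independently intact with probability $1-p$. Otherwise it becomes, for that step, a shortcut from its owner to a uniformly chosen site. (4) Site $x$ receives the message at the first step $R_x$ at which it is linked to a site that was up at time $R_x-1$. It is up from time $R_x+\tau_x$ on, so it can first transmit $\sigma_x=\tau_x+1$ steps after receiving.

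In a static SWN the mean distance is of order $p^{-1}\ln N$ at large $N$ [3]. Its counterparts here are

$$\langle L\rangle_s=\frac1N\sum_xL_x,\qquad \langle T\rangle_s=\frac1N\sum_xR_x ,$$

where $L_x$ is the number of links on the path by which $x$ first received the message. Ties may be broken by any rule. All statements concern a single run, and $N\to\infty$ is taken before $p\to0$. We write "whp" for "with probability tending to one as $N\to\infty$", $\sim$ for a ratio tending to one, and $\asymp$ for equality up to constant factors.

The results involve two quantities defined on the infinite line. The first is a growth rate. A *local cluster* starts when site $0$ receives the message at time $0$, and it spreads through intact bonds only. Let $A_y$ be the time at which $y$ flips in it. Define $\lambda=\lambda(p)>0$ by

$$e^{\lambda}-1=2zp\,K(\lambda),\qquad K(\lambda)=\sum_{y\in\mathbb Z}\mathbb E\,e^{-\lambda A_y}. \tag{1}$$

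Since $A_y\ge|y|/z$, the decreasing function $K$ is at most $1+2z/\lambda$. The root therefore exists, is unique, and tends to $0$ with $p$.

The second quantity describes the front. Call $z$ consecutive sites a *window*. No bond jumps over a window, so the window starting at $i$ delays the front by at least $m_i=\min(\sigma_i,\dots,\sigma_{i+z-1})$. Write $m=m_1$. If $\mathbb Em<\infty$, the front on the unrewired lattice has a speed $v>0$, constructed in Lemma 1. Put

$$\Psi(s)=\begin{cases}s/v,&\mathbb Em<\infty,\\ 1-\mathbb E\,e^{-sm},&\mathbb Em=\infty.\end{cases}$$

**Theorem 1.** *The following hold for every $z\ge1$ and every response distribution.*

*(a) For fixed $0<p<1$, $\langle T\rangle_s/\ln N\to1/\lambda$ in probability.*

*(b) As $p\to0$,*
$$\lambda\,\Psi(\lambda)\sim4zp. \tag{2}$$

*(c) There are $c,C>0$, independent of $p$, such that for every sufficiently small $p$, whp*
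$$c\,\frac{\lambda}{p}\ln N\le\langle L\rangle_s\le C\,\frac{\lambda}{p}\ln N .$$

Thus $\langle L\rangle_s\langle T\rangle_s\asymp p^{-1}\ln^2N$, whatever the responses are.

We say that a distribution is of *class $\theta$* if $\Psi(us)/\Psi(s)\to u^\theta$ as $s\to0$, for all $u>0$. By Karamata's Tauberian theorem [14, Cor. 8.1.7], class $\theta<1$ means that $\mathbb P(\tau>t)$ is $t^{-\theta/z}$ times a slowly varying function. Class $1$ means that $\mathbb E\min(m,t)$ is slowly varying, which includes $\mathbb Em<\infty$. In class $\theta$, Eq. (2) gives $\lambda=p^{1/(1+\theta)+o(1)}$, so

$$\alpha_T=\frac1{1+\theta},\qquad \alpha_L=\frac{\theta}{1+\theta}.$$

In particular,

$$\lambda\sim\begin{cases}2\sqrt{zvp},&\mathbb Em<\infty,\\[4pt] \left[\dfrac{4zp}{\Gamma(1-\theta)\,q^{\theta}}\right]^{1/(1+\theta)},&\mathbb P(\tau>t)\sim(t/q)^{-a},\quad\theta=za<1.\end{cases} \tag{3}$$

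The uniform and Poisson distributions therefore share the exponents $\alpha_L=\alpha_T=1/2$. For very broad distributions the exponents vary continuously with the tail, and they also depend on the coordination number.

Next we consider $S(t)$, the fraction of up sites. We say that a family of distribution functions $f_p$ *collapses* if, for some $a_p>0$ and $b_p$, the functions $f_p(a_px+b_p)$ converge weakly to a nondegenerate distribution function as $p\to0$.

**Theorem 2.** *(a) For every response distribution and fixed $0<p<1$, there is a continuous distribution function $f_p$, given in Eq. (10), such that*
$$\sup_{t\ge0}\big|S(t)-f_p(\lambda t-\ln N+\ln w_N)\big|\to0$$
*in probability. The random variables $w_N$ converge in law to a strictly positive limit.*

*(b) The curves $f_p$ collapse if and only if the response distribution is of class $\theta$ for some $\theta\in[0,1]$. In that case $f_p\to f=1-\psi^2$ uniformly, where*
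$$1-\psi(x)=\frac1{2\Gamma(\theta)}\int_0^\infty t^{\theta-1}(U\psi)(x-t)\,dt,\qquad U(x)=\int_{-\infty}^xf. \tag{4}$$
*For $\theta=0$ the first equation reads $1-\psi=U\psi/2$. There is exactly one solution with $0\le\psi\le1$ and $f(x)=e^x+O(e^{2x})$ as $x\to-\infty$.*

*(c) As $x\to\infty$, $-\ln(1-f)\sim x^2/2$ if $\theta=1$, whereas*
$$1-f(x)\sim\frac{4}{\Gamma(1-\theta)^2}\,x^{-2(1+\theta)}\qquad\text{if }\theta<1 .$$

Time enters through $\lambda t$, so $\beta=\alpha_T$. For the power-law tails in Eq. (3) we also have $\gamma=\theta/(1+\theta)$.

At the two ends of the family, Eq. (4) is an ordinary differential equation. For $\theta=0$ it is $U'=1-(1+U/2)^{-2}$. For $\theta=1$ the function $h=-\ln(1-f)$ satisfies $h'=U$ and $h''=1-e^{-h}$. The latter gives the one-dimensional gossip curve of Ref. [9].

We begin the proofs with the front. Let $H_y$ be the smallest value of $\sum_{x\in B}\sigma_x$ over sets $B$ of sites strictly between $0$ and $y$ that meet every window lying strictly between $0$ and $y$. It is nondecreasing in $|y|$, and its values for $y>0$ are independent of those for $y<0$. Every path from $0$ to $y$ contains such a set, and every such set, taken in order, gives a path. Hence, for $y\ne0$,

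$$A_y^0\le A_y\le A_y^0+G_y,\qquad A^0_y=\sigma_0+H_y+\tau_y,\qquad \mathbb EG_y\le\frac{p|y|}{1-p}. \tag{5}$$

Here $A_y^0$ is the flip time when all bonds are intact, with $A_0^0=\tau_0$, and $G_y$ is the time spent waiting for intact bonds along an optimal path.

Every sequence $\lambda\to0$ has a subsequence on which $\Psi(s\lambda)/\Psi(\lambda)\to\phi(s)$ for all $s>0$, because these ratios are concave and lie between $\min(1,s)$ and $\max(1,s)$. A finite pointwise limit of Laplace exponents is again a Laplace exponent [15]. Thus $\mathbb Ee^{-sD(r)}=e^{-r\phi(s)}$ for a subordinator $D$, that is, a nondecreasing process with stationary independent increments. We allow $D$ to jump to $+\infty$. Note that $\phi(1)=1$, and put $n=1/\Psi(\lambda)$.

**Lemma 1.** *If $\mathbb Em<\infty$, then $H_y/y\to1/v$ almost surely as $y\to\infty$, where $\mathbb Em/z\le1/v\le\mathbb Em$. In all cases, along a subsequence as above, $\lambda H_{\lfloor rn\rfloor}\to D(r)$ in finite-dimensional distributions on $[0,\infty]$. For small $\lambda$,*
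$$\mathbb E\,e^{-\lambda H_y}\le e^{1-|y|/(2zn)}. \tag{6}$$

*Proof.* Take $y>0$. Choosing the fastest site of every window gives $H_y\le\sum_{i=1}^{y-z}m_i$. Using disjoint windows, $H_y$ is at least a sum of $\lfloor(y-1)/z\rfloor$ independent copies of $m$.

The minimal weight is superadditive over adjacent intervals of sites. When $\mathbb Em<\infty$, Kingman's theorem [16] therefore gives the limit $1/v$, with the stated bounds, and $D(r)=r$. In all cases $1-\mathbb Ee^{-\lambda m}\ge1/(2n)$ for small $\lambda$, so the disjoint windows give Eq. (6).

Now let $\mathbb Em=\infty$, and put $m_i^+=\min(\sigma_{i-1},m_i)$. For each integer $k\ge0$, the windows with $m_i>k\ge\sigma_{i-1}$ are disjoint. Each contains a site of $B$ with $\sigma_x>k$. Summing over $k$ gives

$$\sum_{i=1}^{y-z}(m_i-m_i^+)\le H_y\le\sum_{i=1}^{y-z}m_i .$$

We have $1/n\asymp\mathbb E\min(1,\lambda m)=\lambda\int_0^{1/\lambda}\mathbb P(\sigma>t)^z\,dt$, and the integral diverges as $\lambda\to0$. For $m^+$ the power $z$ is replaced by $z+1$. Hence

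$$\lambda n\to0,\qquad n\,\mathbb E\min(1,\lambda m^+)\to0. \tag{7}$$

It follows that $\lambda\sum_{i\le rn}m_i^+\to0$ in probability, and it remains to treat sums of the $m_i$.

Let $s_i>0$ be a step function of $i/n$ on a bounded range. Given the $\sigma$'s, let $I_i$ be independent indicators with means $1-e^{-s_i\lambda m_i}$. Then $\mathbb E\exp(-\lambda\sum s_im_i)=\mathbb P(\sum I_i=0)$. Each $I_i$ is independent of the family $\{I_j:|j-i|\ge z\}$, so the Poisson approximation of Ref. [17] gives

$$\Big|\mathbb P\Big(\sum I_i=0\Big)-e^{-\sum\mathbb EI_i}\Big|\le\sum_{|i-j|<z}\mathbb EI_i\,\mathbb EI_j+\sum_{0<|i-j|<z}\mathbb EI_iI_j .$$

The first sum is $O(1/n)$. Two distinct windows cover at least $z+1$ sites, so the second sum tends to zero by Eq. (7). Finally $\mathbb EI_i=\Psi(s_i\lambda)\sim\phi(s_i)/n$. This gives the joint Laplace transform of the increments of $D$. ∎

*Proof of Theorem 1(b).* In both cases $\lambda n$ is bounded. By Eq. (5), $\lambda(A_y-H_y)\to0$ in probability for $y=\lfloor rn\rfloor$ as $p\to0$. Lemma 1 and dominated convergence give

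$$K(\lambda)/n\to2\int_0^\infty e^{-r\phi(1)}dr=2 .$$

The limit does not depend on the subsequence. The same argument applies to $K_0(\lambda)=\sum_y\mathbb Ee^{-\lambda A_y^0}$, so

$$K(\lambda)\sim K_0(\lambda)\sim2n. \tag{8}$$

Substitution in Eq. (1) gives Eq. (2). ∎

We now add the shortcuts. Let $\mathcal C_s=\{y:A_y\le s\}$ and $V(s)=\mathbb E|\mathcal C_s|$, noting that $|\mathcal C_s|\le2zs+1$. Let $k_s$ be the number of bonds owned by $\mathcal C_{s-1}$ that are rewired at step $s$. Let $J_s$ be $k_s$ plus a conditionally independent Poisson variable of mean $zp|\mathcal C_{s-1}|$, which represents shortcuts arriving from elsewhere. Then $\mathbb EJ_s=2zpV(s-1)$, and

$$\sum_{s\ge1}e^{-\mu s}\,\mathbb EJ_s=\frac{2zpK(\mu)}{e^\mu-1}. \tag{9}$$

This sum equals $1$ at $\mu=\lambda$. Its value $\rho$ at $\mu=2\lambda$ is at most $1/2$.

Consider the branching process whose individuals are independent local clusters, each having $J_s$ children at age $s$. Put $Y=\sum_se^{-\lambda s}J_s$. The sum of $e^{-\lambda\times\text{birth time}}$ over generation $j$ is a martingale of mean one, and its increments have variances $\rho^j\,\mathrm{Var}\,Y$. It converges in $L^2$ to a limit $W$ with $\mathbb EW=1$ and $\mathbb EW^2\le2\mathbb EY^2$.

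Every individual has infinitely many children, and $W$ vanishes only if the independent limits of all the children vanish. Since $\mathbb P(W=0)<1$, it follows that $W>0$ almost surely. Define the distribution function

$$f_p(x)=1-\mathbb E\exp(-e^xW). \tag{10}$$

Decomposing $W$ over the first generation, and using its first two moments, we get

$$1-f_p(x)=\mathbb E\prod_{s\ge1}\big[1-f_p(x-\lambda s)\big]^{J_s},\qquad 0\le e^x-f_p(x)\le e^{2x}\,\mathbb EY^2. \tag{11}$$

Also $0\le f_p'\le1$.

*Proof of Theorem 2(a).* Here $p$ is fixed and constants may depend on it. Put $t_1=\lfloor\ln N/(4\lambda)\rfloor$, $t_0=\lfloor t_1/2\rfloor$ and $t_2=\lceil2\ln N/\lambda\rceil$.

*(i) Growth of the branching process.* Give the ancestor response time $0$, as for the seed, and let $V_0(t)$ be its mean size. Let $Z_t$ be the total number of up sites and $B_t$ the number of births at step $t$. Write

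$$Z_t=V_0(t)+\sum_{s=1}^tV(t-s)B_s+\xi_t,\qquad B_s=2zpZ_{s-1}+\zeta_s .$$

The noises have mean zero. The centred sizes of different individuals are orthogonal, so $\mathbb E\xi_t^2\le\sum_{s=0}^t[2z(t-s)+1]^2\,\mathbb EB_s$, with $B_0=1$. Also $\mathbb E\zeta_s^2\le\mathbb EB_s$.

Eliminating $B$ gives $Z_t=\sum_{j=1}^t(\mathbb EJ_j)Z_{t-j}+r_t$, where $r_t=V_0(t)+\xi_t+\sum_sV(t-s)\zeta_s$. Hence

$$e^{-\lambda t}Z_t=\sum_{s\le t}\omega_{t-s}\,e^{-\lambda s}r_s ,$$

where $\omega$ is the renewal sequence of the probability distribution $e^{-\lambda j}\mathbb EJ_j$. This distribution is aperiodic and has finite mean, so $\omega_t\le1$ tends to a positive limit [18].

Taking means gives $\mathbb EZ_t=O(e^{\lambda t})$, and then $\mathbb E|r_t|=O(e^{\lambda t/2})$. Thus $\sum e^{-\lambda s}|r_s|$ has finite mean, and $e^{-\lambda t}Z_t$ converges almost surely to a limit of positive mean. The same holds for an ordinary ancestor. The argument used for $W$ then shows that the limit is almost surely positive.

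*(ii) The early stage.* Call it an *injection* when a shortcut joins a site to an up site. Up to step $t_1$ we identify injections with births. By Markov's inequality there are whp at most $N^{1/3}$ individuals and up sites by then. So $O(N^{1/3}\ln N)$ sites lie within distance $3zt_1$ of the origin of a cluster.

In one step, the probability of an injection at such a site, or of two new origins that close to each other, is $O(N^{-1/3}\ln N)$. The number of shortcuts reaching the up sites from the remaining owners is binomial, and it differs from its Poisson substitute by the same order in total variation. Outside these events, different clusters use disjoint response times and bonds.

There are $O(\ln N)$ steps, so whp $NS(t)=Z_t$ for all $t\le t_1$. Thus $w_N=e^{-\lambda t_1}NS(t_1)$ has a positive limit in law. Moreover, whp $NS(t_0)\ge N^{1/9}$, and at most $N^{1/6}$ injections occur by step $t_0$.

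*(iii) Driven processes.* For steps $s>t_0$ we generate the targets of the shortcuts as follows. Give every bond a uniform mark in $[0,1]$, and list the sites with the up sites first. A rewired bond whose owner is down goes to the site of rank $\lceil N\times\text{mark}\rceil$. It injects its owner exactly when its mark is at most $S(s-1)$. The rewired bonds whose owners are up take their targets from an independent unit Poisson process on $\{\text{sites}\}\times[0,\infty)$, in order of increasing height. All targets are then independent and uniform, as required.

For a deterministic sequence $u=(u_s)\ge0$, define a *driven process* on the same variables. At step $s>t_0$ it injects $x$ if $x$ owns a rewired bond of mark at most $u_{s-1}$, or carries a Poisson point of height at most $zpu_{s-1}$. Otherwise it spreads through intact bonds only. Its up set increases with $u$.

Let $\eta=(\ln N)^{-2}$. Given the past, the real process uses a binomial number of Poisson points at step $s$, with mean $zpNS(s-1)\ge zpN^{1/9}$. By Chebyshev's inequality, whp for all $t_0<s\le t_2$, it uses every point below height $zp(1-\eta)S(s-1)$ and none above $zp(1+\eta)S(s-1)$. Its injections therefore lie between the driven injections for the values $(1\mp\eta)S(s-1)$. The only exceptions are at sites that are already up, where an injection has no effect.

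To find the mean of a driven process, fix $y$ and $t\le t_2$. An injection at $x_0$ at step $r$ makes $y=x_j$ up by time $t$ exactly when some path $x_0,\dots,x_j$ has its bonds intact at steps $s_1,\dots,s_j$ with

$$s_{i+1}-s_i\ge\sigma_{x_i}\quad(0\le i\le j),\qquad s_0=r,\quad s_{j+1}=t+1 .$$

This condition keeps its form when the path is reversed and $s$ is replaced by $t+1-s$. So the sets of such $x_0$ for $r=t,t-1,\dots$, together with the rewired bonds they own at step $r$, are distributed as $(\mathcal C_0,k_1),(\mathcal C_1,k_2),\dots$ centred at $y$. The mean up fraction is therefore $\Phi_t[u\mathbf 1_{s\ge t_0}]$, where

$$\Phi_t[u]=1-\mathbb E\prod_{s\ge1}(1-u_{t-s})_+^{k_s}\,e^{-zp|\mathcal C_{s-1}|u_{t-s}} .$$

A product of nonnegative, nonincreasing convex functions is convex, so $\Phi_t[cu]$ is concave in $c$. Hence $\Phi_t[cu]\le c\Phi_t[u]$ for $c\ge1$, with the reverse inequality for $c\le1$.

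In a driven process the state of a site at time $t\le t_2$ depends only on variables within distance $O(\ln N)$. The variance of the number of up sites is thus at most $O(\ln N)$ times its mean.

*(iv) Comparison.* By Eq. (11), $u_t=f_p(\lambda t-\ln N+\ln w)$ satisfies $\Phi_t[u]=u_t$ for every $w>0$. Fix $\varepsilon>0$. By (i), (ii) and Eq. (11), there is a finite set of values of $w$, independent of $N$, with the following property. With probability at least $1-\varepsilon-o(1)$, one of them satisfies $|w_N/w-1|\le\varepsilon$ and $|S(t)/u_t-1|\le\varepsilon$ for $t_0\le t\le t_1$. For this $w$ we claim that

$$c_t^-u_t\le S(t)\le c_t^+u_t,\qquad c_t^\pm=(1\pm\varepsilon)(1\pm\eta)^{3(t-t_1)},\qquad t_1\le t\le t_2 .$$

Suppose this holds up to $t-1$. By (iii), the up set at time $t$ contains that of the process driven by $(1-\eta)c_{t-1}^-u$. It is contained in that of the process driven by $(1+\eta)c_{t-1}^+u$, together with the local clusters started by step $t_0$.

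These early clusters cover a fraction $O(N^{-5/6}\ln N)$ of the ring. Discarding the $u_s$ with $s<t_0$ changes $\Phi_t[u]$ by at most $\sum_{s<t_0}u_s\mathbb EJ_{t-s}=O(N^{-7/8}\ln N)$. Both errors are $o(\eta u_t)$, since $u_t\ge cN^{-3/4}$.

By Chebyshev's inequality, each driven fraction is within a factor $1\pm\eta$ of its mean, except with probability $O(N^{-1/4}\ln^5N)$. A union bound covers all $t$, both signs and the finitely many $w$. The concavity inequalities now complete the induction.

Since $\eta t_2\to0$ and $f_p'\le1$, the error in the theorem is $O(\varepsilon)$ on $[t_0,t_2]$. Monotonicity covers all other times, because $u_{t_0}\to0$ and $u_{t_2}\to1$. ∎

*Proof of Theorem 1(a).* By Theorem 2(a), $S$ reaches $1/2$ at time $(1+o(1))\ln N/\lambda$ in probability. After that, each remaining site receives the message with probability at least $p/2$ per step, through one of its own bonds. Its mean further wait is at most $2/p$. This gives the upper bound, and also $\max_yR_y\le\ln^2N$ whp.

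For the lower bound choose $k$ with $\mathbb P(\tau\le k)\ge1/2$. Since $R_y$ is independent of $\tau_y$, the mean fraction of sites with $R_y\le t$ is at most $2\,\mathbb ES(t+k)$. This tends to zero for $t\le(1-\varepsilon)\ln N/\lambda$. ∎

*Proof of Theorem 1(c).* Cut a transmission path at its shortcuts into local segments. A given pair of sites is joined by a shortcut at a given step with probability at most $2zp/N$. These events are independent for different steps, and independent of the response times. In a first-moment sum, each shortcut thus contributes at most $2zp$ after summation over its far end.

For the lower bound, note that a segment with displacement $d$ has at least $|d|/z$ links. Put $\kappa=32z^2p/\lambda$ and $M=\sum_de^{-\kappa|d|/z}\le1+2z/\kappa$. Summing over displacements and over the time gaps between shortcuts gives

$$\mathbb E\sum_ye^{-\lambda R_y/2-\kappa L_y}\le M\sum_{k\ge0}\Big(\frac{4zpM}{\lambda}\Big)^k\le2M$$

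for small $p$, since $p/\lambda\to0$ by Eq. (2). The mean number of sites with $R_y\le3\ln N/(2\lambda)$ and $L_y\le\ln N/(8\kappa)$ is therefore at most $2MN^{7/8}$. By Theorem 2(a), all but $o(N)$ sites satisfy the first condition. The lower bound follows.

For the upper bound put $\ell=\lceil8zn\rceil$, so that $\ell\sim2\lambda/p$. We need only consider durations up to $\ln^2N$, so no segment winds round the ring. Take the path from the seed to the site that informs $y$. Suppose its $i$th segment has $h_i$ links, with $j_i\ell\le h_i<(j_i+1)\ell$. Let $s_i$ be the time from reception at the segment's first site to the transmission out of its last site. Then

$$R_y=\sum_is_i,\qquad L_y\le\ell\sum_i(j_i+1).$$

A segment with parameters $(j,s)$ has at most $2z(j+1)\ell$ possible end points. Being self-avoiding, it reaches distance at least $j\ell/2$ on one side of its start. The $\sigma$'s of its sites other than the first sum to at most $s$. By Eq. (6) and Markov's inequality, the response times admit such a segment with probability at most $2e^{1+\lambda s-2j}$.

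Different segments use disjoint sites. On a finite product space, the probability that several events occur on disjoint sets of coordinates is at most the product of their probabilities [19]. This applies here after truncating the $\sigma$'s above $\ln^2N$.

Give each segment the weight $e^{j+1-\mu s}$, with $\mu>\lambda$. It then contributes at most

$$Q=\sum_{s\ge1}\sum_{j\ge0}4z(j+1)\ell\,e^{2-j-(\mu-\lambda)s}\le\frac{C_0\,\ell}{\mu-\lambda},$$

where $C_0$ depends only on $z$. Take $\mu=C_1\lambda$, with $C_1$ so large that $2zpQ\le1/2$ for all small $p$. The mean total weight of all paths is then at most $2Q$, independently of $N$. So whp no path has weight above $N$, and $L_y\le\ell(\mu R_y+\ln N)$ for every $y$. Averaging over $y$ and using part (a) gives the upper bound. ∎

*Proof of Theorem 2(b).* Define $\mathcal C_s^0$ and $J_s^0$ from $A^0$ in place of $A$, using the same shortcuts. Then $J^0_s\ge J_s$. Given the response times, the $J_s^0$ are independent sums of a binomial and a Poisson variable. The conditional mean of $\sum e^{-\lambda s}J_s^0$ is $K(\lambda)^{-1}\sum_ye^{-\lambda A_y^0}$, and its conditional variance is no larger. By Eq. (6),

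$$\mathbb E\Big(\sum_ye^{-\lambda A^0_y}\Big)^2\le\sum_{y,y'}e^{1-\max(|y|,|y'|)/(2zn)}=O(n^2).$$

With Eq. (8), this shows that $\mathbb EY^2$ stays bounded as $p\to0$.

By Eq. (11) and $0\le f_p'\le1$, every sequence $p\to0$ has a subsequence on which $\phi$ exists and $f_p\to f$ locally uniformly, with $f=e^x+O(e^{2x})$. On it, $U_p(x)=\lambda\sum_{s\ge1}f_p(x-\lambda s)\le e^x$ converges to $U(x)=\int_{-\infty}^xf$, uniformly on left half-lines. We now identify these subsequential limits.

Replacing $J$ by $J^0$ changes the expectation in Eq. (11) by at most

$$\sum_se^{x-\lambda s}\,\mathbb E(J^0_s-J_s)=e^x\,[K_0(\lambda)/K(\lambda)-1]\to0 .$$

Given the response times, the mean of $(1-u)^{J_s^0}$ is $[(1-pu)e^{-pu}]^{z|\mathcal C^0_{s-1}|}$. Since $2zp/\lambda\sim1/(2n)$, we obtain

$$1-f_p(x)=\mathbb E\exp\Big[-\frac{1+o(1)}{2n}\sum_yU_p(x-\lambda A_y^0)\Big]+o(1).$$

By Eq. (6), the terms with $|y|>bn$ contribute $O(e^{x-b/(2z)})$ to the mean of the exponent. In the other terms we may replace $U_p(x-\lambda A_y^0)$ by $U(x-\lambda H_y)$, by Eq. (5) and uniform continuity. These new terms are monotone in $|y|$. Their sum is therefore bounded above and below by Riemann sums on any fixed grid in $y/n$, and Lemma 1 applies to those sums.

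Refine the grid and let $b\to\infty$. The two half-lines are independent, so

$$1-f=\psi^2,\qquad\psi(x)=\mathbb E\exp\Big[-\frac12\int_0^\infty U(x-D(r))\,dr\Big].$$

As $x\to\infty$ we have $U\to\infty$, so $\psi\to0$. Thus $f$ is a continuous distribution function, and $f_p\to f$ uniformly along the subsequence.

Let $\mathcal I(r)=\frac12\int_r^\infty U(x-D(r'))\,dr'$. Then $1-e^{-\mathcal I(0)}=\frac12\int_0^\infty U(x-D(r))e^{-\mathcal I(r)}dr$. The Markov property of $D$ gives

$$1-\psi(x)=\frac12\int_{[0,\infty)}(U\psi)(x-t)\,\nu(dt), \tag{12}$$

where $\nu(dt)=\int_0^\infty\mathbb P(D(r)\in dt)\,dr$ has Laplace transform $1/\phi$. Since $0\le1-\psi\le\min(1,e^x)$, we may transform Eq. (12) for $0<s<1$:

$$\int_{-\infty}^\infty e^{-sx}\,U\psi\,dx=2\phi(s)\int_{-\infty}^\infty e^{-sx}(1-\psi)\,dx . \tag{13}$$

Both sides are finite and positive. Hence $f$ determines $\phi$ on $(0,1)$, and by analyticity on $(0,\infty)$.

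*Sufficiency.* In class $\theta$ every subsequence has $\phi(s)=s^\theta$, and Eq. (12) is Eq. (4). It remains to prove uniqueness. For two solutions put $d_k(x_0)=\sup_{x\le x_0}e^{-kx}|\psi-\tilde\psi|$. Since $|f-\tilde f|\le2|\psi-\tilde\psi|$, Eq. (4) gives

$$d_k(x_0)\le\tfrac12k^{-\theta}\,[\,2/k+U(x_0)\,]\,d_k(x_0).$$

The condition at $-\infty$ makes $d_2$ finite, so $d_2(x_0)=0$ whenever $U(x_0)<1$. Consequently $d_k(x_0)$ is finite for every $k$ and $x_0$. If $\theta>0$, a large $k$ gives $d_k(x_0)=0$. If $\theta=0$, the two solutions agree on a half-line and obey the same Lipschitz equation $U'=1-(1+U/2)^{-2}$. Thus all subsequential limits coincide.

*Necessity.* Suppose the curves collapse. By Khinchin's convergence of types theorem [18], any two subsequential limits of $f_p$ are related by $\tilde f(x)=f(ax+b)$. Both behave as $e^x$ at $-\infty$, so $a=1$ and $b=0$. By Eq. (13) all subsequences have the same $\phi$. Hence $\Psi(s\lambda(p))/\Psi(\lambda(p))\to\phi(s)$ as $p\to0$.

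Given any $\lambda'\to0$, choose $p$ by $4zp=\lambda'\Psi(\lambda')$. Equation (2) and the monotonicity of $\Psi$ give $\lambda(p)/\lambda'\to1$. Concavity of $\Psi$ then gives $\Psi(s\lambda')/\Psi(\lambda')\to\phi(s)$. It follows that $\phi(ss')=\phi(s)\phi(s')$. As $\phi$ is nondecreasing and concave, $\phi(s)=s^\theta$ with $0\le\theta\le1$. ∎

*Proof of Theorem 2(c).* Since $f\to1$, we have $U(x)\sim x$. For $\theta=1$ the claim follows from $h'=U$. For $\theta<1$, the right side of Eq. (13) is asymptotic to $2s^{\theta-1}$ as $s\to0$, and the region $x<0$ contributes $O(1)$ to the left side. Karamata's theorem [14, Thm. 1.7.1] gives

$$\int_0^xU\psi\sim\frac{2x^{1-\theta}}{\Gamma(2-\theta)} .$$

We may replace $U(x)$ by $x$ in this integral. Since $\psi$ is monotone, the monotone density theorem [14, Thm. 1.7.2], applied in the variable $x^2$, gives $\psi(x)\sim2x^{-1-\theta}/\Gamma(1-\theta)$. ∎

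It remains to discuss the dependence on $q$ and the values measured in Ref. [5]. Changing the weights $\sigma_x$ changes $H_y$ by at most the sum of the absolute changes. For responses uniform on $(0,q)$ this gives $1/v=q/v_1+O(1)$, where $v_1$ is the speed for weights uniform on $(0,1)$. For Poisson responses of mean $q$ it gives $1/v=q/z+O(\sqrt q)$. By Eq. (3), both distributions have $\gamma=1/2$ when $p\to0$ first and $q$ is then taken large.

The reference values in Ref. [5], however, are $p=0.1$ and $q=10$, for which $pq$ is not small. Let $q\to\infty$ with $g=pq$ fixed, and suppose that $\tau/q$ converges in law to a variable $X>0$. Then $q\lambda\to\Lambda(g)$, the unique positive root of

$$\Lambda=2zg\Big[\chi+2\chi^2\sum_{y\ge1}\mathbb E\,e^{-\Lambda H_y^X}\Big],\qquad\chi=\mathbb E\,e^{-\Lambda X}, \tag{14}$$

where $H^X$ is $H$ with weights distributed as $X$.

To prove this, fix $\Lambda>0$. By Eq. (5), each term of $K(\Lambda/q)$ converges to the corresponding term in the bracket. Disjoint windows bound these terms by a geometric series, uniformly for large $q$. Thus $q(e^{\Lambda/q}-1)-2zgK(\Lambda/q)$ converges to the difference of the two sides of Eq. (14). All these functions are strictly increasing in $\Lambda$, so their roots converge.

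The limiting form $\lambda=\Lambda(pq)/q$ has local exponents $\beta_{\rm eff}=d\ln\Lambda/d\ln g$ and $\gamma_{\rm eff}=1-\beta_{\rm eff}$. Their sum is one, and the values of $\beta+\gamma$ in Ref. [5] are $0.95$ and $1.07$. For Poisson responses $X=1$ and $H_y^X=\lfloor(y-1)/z\rfloor$, so Eq. (14) becomes

$$2zg=\frac{\Lambda e^{\Lambda}(e^{\Lambda}-1)}{e^{\Lambda}-1+2z}.$$

Here $\beta_{\rm eff}\to1/2$ as $g\to0$, and $\beta_{\rm eff}\to0$ as $g\to\infty$. At $z=5$ and $g=1$ the root is $\Lambda\approx2.26$, which gives $\beta_{\rm eff}\approx0.22$ and $\gamma_{\rm eff}\approx0.78$ with no fitted parameter. The simulations gave $\beta=0.186$, $\alpha_T=0.245$ and $\gamma=0.880$. This comparison is only indicative, since they used finite $q$ and $N$.

The scaling hypothesis for the DDSWN thus holds for a precisely known set of response distributions. All those with $\mathbb Em<\infty$ share one set of exponents and one curve, even if the mean response time itself is infinite. Collapse can also fail altogether, for example when $\mathbb P(\tau>t)=2^{-a\lfloor\log_2t\rfloor}$ for $t\ge1$, with $0<za<1$. For a commodity whose buyers hesitate with a tail $t^{-a}$, the class is $\theta=\min(1,za)$. Widening the circle of regular contacts can then change the exponents of the sale, and can turn an algebraic approach to saturation into a Gaussian one. We have not determined the constant in $\langle L\rangle_s$, which may depend on the rule for ties, or the finite-size corrections when $p$ decreases with $N$.

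---

[1] R. Albert and A.-L. Barabási, Rev. Mod. Phys. **74**, 47 (2002).

[2] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[3] M. E. J. Newman and D. J. Watts, Phys. Rev. E **60**, 7332 (1999).

[4] C. F. Moukarzel, Phys. Rev. E **60**, R6263 (1999).

[5] C.-P. Zhu, S.-J. Xiong, Y.-J. Tian, N. Li and K.-S. Jiang, Phys. Rev. Lett. **92**, 218702 (2004).

[6] J. Saramäki and K. Kaski, J. Theor. Biol. **234**, 413 (2005).

[7] S. Chatterjee and R. Durrett, Ann. Appl. Probab. **21**, 2447 (2011); arXiv:1005.1608.

[8] D. J. Aldous, arXiv:1005.4846.

[9] A. D. Barbour and G. Reinert, Adv. Appl. Probab. **45**, 981 (2013); arXiv:1202.5895.

[10] A. D. Barbour and A. Röllin, arXiv:1706.05483.

[11] J. Komjáthy and V. Vadon, J. Stat. Phys. **162**, 959 (2016); arXiv:1506.07693.

[12] J. Adamek, M. Keller, A. Senftleben and H. Hinrichsen, arXiv:cond-mat/0506541.

[13] A. D. Barbour and G. Reinert, arXiv:1301.3288.

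[14] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[15] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2010), Chaps. 3 and 5.

[16] J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).

[17] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989), Theorem 1.

[18] W. Feller, *An Introduction to Probability Theory and Its Applications* (Wiley), Vol. I, Chap. XIII, and Vol. II, Sec. VIII.2.

[19] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985); D. Reimer, Combin. Probab. Comput. **9**, 27 (2000).
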